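\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\ys}{{\mathcal Y}}
\newcommand{\sst}{{\mathcal S}}
\newcommand{\ks}{{\mathcal K}}
\newcommand{\ns}{{\mathcal N}}
\newcommand{\ts}{{\mathcal T}}
\newcommand{\rs}{{\mathcal R}}
\newcommand{\xs}{{\mathcal X}}
\newcommand{\fs}{{\mathcal F}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\pscal}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\vskip6pt\noindent Step #1 -- {\sf #2.}}
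\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Imm}{Im}

\title[Internal variables in homogenized plasticity]{Infinitely many internal variables in homogenized perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper asks when the homogenized evolution law of a periodic, elastic--perfectly plastic composite can be written with finitely many internal variables. For two isotropic phases with different shear moduli and a Lipschitz interface, in anti-plane shear or as a three-dimensional unidirectional composite, this happens if and only if the microstructure is a laminate. In any dimension, and for arbitrary measurable phases, it never happens when the deviatoric elastic stress is unbounded. No form is prescribed for the variables or for their evolution equations. By contrast, one scalar hardening variable always suffices for the static Hencky energy.
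\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}
\subsection{Introductory remarks}
A macroscopic theory of plasticity stores the past of a material point in finitely many numbers: a plastic strain, a back stress, some hardening parameters. Does a periodic mixture of perfectly plastic phases obey a theory of that kind?

The homogenized law was described by Suquet \cite{Su} through an evolution problem on the unit cell. For perfect plasticity, the passage to the limit was carried out by Francfort and Giacomini \cite{FG14}. In both works the state of a macroscopic point is a whole field on the cell. It is therefore commonly said that an exact description needs infinitely many internal variables, and this is the premise of the reduced models of \cite{Dv,MS}. But a description may be redundant. What has to be excluded is that some other, finite, set of variables predicts the same macroscopic stresses, and we know of no result of this kind for a general class of plastic microstructures. Finite descriptions do exist for laminates \cite{HF}. They also exist in some one-dimensional viscous models \cite{BLST,LOTSB}, and \cite{LOTSB} finds numerically that very few variables approximate the response of polycrystals well.

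Francfort and Giacomini recently returned to the question of whether the homogenized material is elasto-plastic \cite{FG26}. They set the evolution aside as out of reach and studied the static, scalar, two-phase problem. They obtained a positive answer in dimension one and left the other dimensions open.

Here we treat the evolution, and we allow every competing model in which the future stress depends in a H\"older continuous way on finitely many state variables (Definition \ref{def:fin}). The main result, Theorem \ref{thm:main}, is a dichotomy. In anti-plane shear, for two isotropic phases with different shear moduli, arbitrary yield stresses and any Lipschitz interface, \emph{the homogenized law has finitely many internal variables if and only if the composite is a laminate}. The same holds for three-dimensional unidirectional composites of von Mises phases (Corollary \ref{cor:fib}). A second result, Theorem \ref{thm:sing}, holds in every dimension, in the scalar and vectorial cases, and for measurable anisotropic phases: finitely many variables never suffice if the deviatoric stress of the linearly elastic cell problem is unbounded. The static question of \cite{FG26} is a special case of the dynamic one. In the setting of the dichotomy its answer is negative, although it always becomes positive if one hardening variable is allowed (Proposition \ref{prop:hencky}).

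The proof has a topological half and an analytical half. We identify two states of the cell when no loading distinguishes them. This is the minimal realization of systems theory, used for hysteresis in \cite{La}. Hill \cite{Hi} observed that the macroscopic yield surface of an aggregate should have a vertex at the loading point, where a change of direction unloads part of the plastic zone. We use the fact that an arbitrarily small loading step then changes the tangent response by a finite amount. In a finite dimensional state space this cannot go on forever, because a compact set of top dimension cannot be moved off itself by a small deformation. Hence plastic flow must occur at states without a vertex (Theorem \ref{thm:smooth}). In the plane, flow at such a state is confined to lines of symmetry of the elastic fields. Periodicity makes these lines too scarce to carry the flow, unless the composite is a laminate.

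Two cases are not settled here: equal shear moduli in the dichotomy, and three-dimensional microstructures that are not unidirectional and have bounded elastic stresses. Our results concern exact representation and give no information on approximation errors.

The paper is organised as follows. Section \ref{sec:law} defines the homogenized law and its state space. Section \ref{sec:abs} derives two general consequences of finite dimensionality. Section \ref{sec:plane} proves the dichotomy, and Section \ref{sec:hencky} deals with the Hencky energy. The facts we need from dimension theory are in the Appendix.

\subsection{Notation}
\mbox{}

\vskip4pt\noindent{\bf General notation.} $\ys:=\R^N/\Z^N$ is the torus, and functions on $\ys$ are identified with periodic functions on $\R^N$. The symbol $\dim$ denotes the covering dimension of a separable metric space. The constant $C$ may change from line to line.

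\vskip4pt\noindent{\bf Strains and stresses.} They take values in $\V$. In the \emph{scalar case} $\V=\R^N$ and $\sigma_D:=\sigma$. In the \emph{vectorial case} $\V$ is the space of symmetric matrices and $\sigma_D$ is the deviator of $\sigma$.

\vskip4pt\noindent{\bf The plane.} We set $a^\perp:=(-a_2,a_1)$ and $\nabla^\perp:=(-\pa_2,\pa_1)$, and we identify $y$ with $z=y_1+iy_2$. For $BV$ functions we refer to \cite{AFP}.

\section{The homogenized law}\label{sec:law}

\subsection{The cell evolution}
The elasticity tensor $\C(y)$ is measurable, symmetric, bounded and uniformly positive definite. The yield set $K(y)$ is a closed convex set of deviators, with $B(0,c_1)\subset K(y)\subset B(0,c_2)$ for some $c_1,c_2>0$. Consider the Hilbert space
$$
\sst:=\{\sigma\in L^2(\ys;\V):\dv\sigma=0\},\qquad \pscal\sigma\tau:=\int_\ys\C^{-1}\sigma\cdot\tau\,dy,
$$
with norm $\|\cdot\|$, and the closed convex set $\ks:=\{\sigma\in\sst:\sigma_D(y)\in K(y)\text{ a.e.}\}$. Define $L:\V\to\sst$ by
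$$
\pscal{L\eta}\tau=\eta\cdot\int_\ys\tau\,dy\qquad\text{for all }\tau\in\sst .
$$
Then $L\eta$ is the stress in the linearly elastic cell under the mean strain $\eta$. Moreover $L^*\sigma$ is the mean of $\sigma$, and $\C^{hom}:=L^*L$ is the homogenized elasticity tensor, which is positive definite.

For $\sigma\in\ks$, the tangent cone $\ts_\sigma$ is the closure of $\{\lambda(\tau-\sigma):\lambda\ge0,\ \tau\in\ks\}$, and the normal cone $\ns_\sigma$ is its polar. By mollification $\ks$ spans a dense subspace of $\sst$, so that
\begin{equation}\label{eq:pointed}
\ns_\sigma\cap(-\ns_\sigma)=\{0\}.
\end{equation}
Given a macroscopic strain path $\xi(t)$, the microscopic stress $\sigma(t)$ and the macroscopic stress $T(t)$ are determined by
\begin{equation}\label{eq:law}
\sigma(t)\in\ks,\qquad L\dot\xi(t)-\dot\sigma(t)\in\ns_{\sigma(t)},\qquad \sigma(0)=0,\qquad T(t)=L^*\sigma(t).
\end{equation}
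This is the stress formulation of the cell problem of perfect plasticity (see \cite{Su,FG14}). We call the map $\xi(\cdot)\mapsto T(\cdot)$ the \emph{homogenized law}. No homogenization theorem is used in what follows.

Let $r_\sigma(\eta)$ and $q_\sigma(\eta)$ be the projections of $L\eta$ onto $\ts_\sigma$ and $\ns_\sigma$. They are continuous in $\eta$, orthogonal, and add up to $L\eta$. In particular
\begin{equation}\label{eq:moreau}
\|q_\sigma(\eta)\|={\rm dist}(L\eta,\ts_\sigma),\qquad \|r_\sigma(\eta)\|^2=\pscal{L\eta}{r_\sigma(\eta)}=\|L\eta\|^2-\|q_\sigma(\eta)\|^2 .
\end{equation}
We think of $q_\sigma(\eta)$ as the plastic strain rate produced by the loading direction $\eta$.

The problem is rate independent. We write $S_\zeta\sigma$ for the state reached from $\sigma\in\ks$ by the straight strain increment $\zeta$. By \cite[Theorem 3.1]{Br}, the curve $\sigma_t:=S_{t\eta}\sigma$, $t\ge 0$, is well defined and Lipschitz. It has at every $t$ the right derivative $r_{\sigma_t}(\eta)$, which is right continuous in $t$ and has nonincreasing norm. By monotonicity,
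$$
\|S_\zeta\sigma-S_{\zeta'}\sigma'\|\le\|\sigma-\sigma'\|+\|L(\zeta-\zeta')\|.
$$
A \emph{history} is a finite sequence $\gamma=(\zeta_1,\dots,\zeta_l)$ of increments, and $S_\gamma:=S_{\zeta_l}\circ\dots\circ S_{\zeta_1}$. The set $\rs$ of all \emph{reachable states} $S_\gamma0$ is a countable union of compact subsets of $\ks$.

\subsection{Internal variables}

\begin{definition}[\bf Finitely many internal variables]\label{def:fin}
The homogenized law has finitely many internal variables if there exist $n\ge1$, $\alpha\in(0,1]$, a set $Z\subset\R^n$ and a map $\gamma\mapsto z(\gamma)\in Z$ with the following property. For every history $\gamma'$ there is a function $R_{\gamma'}:Z\to\V$, $\alpha$-H\"older continuous on bounded sets, such that
$$
L^*S_{\gamma'}S_\gamma0=R_{\gamma'}(z(\gamma))\qquad\text{for every history }\gamma .
$$
\end{definition}

\begin{remark}
The vector $z$ lists all state variables, the current stress or strain included. The definition covers every finite dimensional model whose solutions depend in a Lipschitz or H\"older way on the initial state, with any kind of hardening, associated or not. Nothing is assumed about the map $z$. Some regularity of $R_{\gamma'}$ is unavoidable, since a whole history can be encoded in the digits of one real number.\hfill\P
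\end{remark}

\begin{remark}[\bf Invariant subspaces]\label{rem:inv}
Let $P$ be the orthogonal projection onto a closed subspace $\sst_0\subset\sst$. Assume that $P\ks\subset\ks$ and that $L\dot\xi(t)\in\sst_0$. The solution $\sigma$ of \eqref{eq:law} posed in $\sst_0$, with the convex set $\ks\cap\sst_0$, satisfies $\pscal{L\dot\xi-\dot\sigma}{\tau-\sigma}=\pscal{L\dot\xi-\dot\sigma}{P\tau-\sigma}\le0$ for all $\tau\in\ks$. So it is the solution of \eqref{eq:law}. If $L\V\subset\sst_0$ and $\sst_0$ is finite dimensional, Definition \ref{def:fin} holds with $z(\gamma)=S_\gamma0$ and $\alpha=1$.

This applies to a \emph{laminate}, that is, to finitely many homogeneous layers bounded by parallel hyperplanes of $\ys$. Let $P\sigma$ be obtained by averaging $\sigma$ over each phase. All these averages exert the same traction on the hyperplanes, so $P\sigma\in\sst$. Further, $P$ is orthogonal and preserves $\ks$. It also preserves mean values, so that $PL=L$.\hfill\P
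\end{remark}

We now remove from $\rs$ whatever cannot be observed macroscopically. Set
$$
\pi(\sigma):=(L^*S_\gamma\sigma)_{\gamma}\in\V^{\mathbb N},\qquad \xs:=\pi(\rs),
$$
where $\gamma$ runs over the countably many histories with rational increments, and $\V^{\mathbb N}$ has the product topology. The map $\pi$ is continuous. By density, $\pi(\sigma)=\pi(\sigma')$ exactly when $\sigma$ and $\sigma'$ give the same macroscopic response to every history. Since $\|r_\sigma(\eta)\|^2$ is the right derivative of $t\mapsto\eta\cdot L^*S_{t\eta}\sigma$ at $0$,
\begin{equation}\label{eq:obs}
\|q_\sigma(\eta)\|\ \text{ depends on $\sigma$ only through }\pi(\sigma).
\end{equation}

\begin{lemma}\label{lem:dim}
If the homogenized law has finitely many internal variables, then $\dim\xs<\infty$.
\end{lemma}
\begin{proof}
Enumerate the rational histories as $\gamma_1,\gamma_2,\dots$, and let $R:=(R_{\gamma_j})_j$. Fix $\varrho>0$. If the weights $w_j>0$ decay fast enough, $R$ is $\alpha$-H\"older on $Z\cap B(0,\varrho)$ for the complete metric $\sum_jw_j\min(1,|a_j-b_j|)$, which induces the product topology. So $R(Z\cap B(0,\varrho))$ lies in a compact set of Hausdorff dimension at most $n/\alpha$. Since $\xs\subset R(Z)$, facts (D1) and (D2) of the Appendix give $\dim\xs\le n/\alpha$.
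\end{proof}

\section{Consequences of finite dimensionality}\label{sec:abs}
In this section we keep the general setting of Section \ref{sec:law}. Both results rest on the following lemma.

\begin{lemma}[\bf Recurrence]\label{lem:rec}
Let $\rs'\subset\rs$, and let $A\subset\rs'$ be a nonempty compact set with $\dim\pi(A)=\dim\pi(\rs')<\infty$. Let $I\ni0$ be a compact interval such that $S_{t\eta}A\subset\rs'$ for $t\in I$. Then, for all $s,t\in I$ close enough to $0$,
$$
\pi(S_{s\eta}A)\cap\pi(S_{t\eta}A)\ne\emptyset .
$$
\end{lemma}
\begin{proof}
The map $H_t(\pi(\sigma)):=\pi(S_{t\eta}\sigma)$ is well defined on $\pi(A)\times I$. It is continuous because $A\times I\to\pi(A)\times I$ is a continuous surjection between compact metric spaces, hence a quotient map. Proposition \ref{prop:top} applies.
\end{proof}

\subsection{Singular microstructures}

\begin{theorem}[\bf Unbounded elastic stresses]\label{thm:sing}
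If $(L\eta)_D\notin L^\infty(\ys;\V)$ for some $\eta\in\V$, then $\dim\xs=\infty$. In particular the homogenized law does not have finitely many internal variables.
\end{theorem}
\begin{proof}
\step{1}{A state remembers the direction of its last plastic step}
Let $\sigma\in\ks$, $t>0$ and $\sigma':=S_{t\eta}\sigma$. We claim that
\begin{equation}\label{eq:rev}
\|q_{\sigma'}(-\eta)\|<\|q_{\sigma'}(\eta)\|.
\end{equation}
Put $\sigma_s:=S_{s\eta}\sigma$ and $w:=(\sigma'-\sigma)/t$. Then $-w\in\ts_{\sigma'}$ and, by \eqref{eq:moreau},
$$
M:=\pscal{L\eta}w=\frac1t\int_0^t\|\dot\sigma_s\|^2ds\ \ge\ \max\{\|w\|^2,\|r_{\sigma'}(\eta)\|^2\}.
$$
Consequently
$$
\|q_{\sigma'}(-\eta)\|^2\le\|L\eta-w\|^2\le\|L\eta\|^2-M\le\|q_{\sigma'}(\eta)\|^2 .
$$
Suppose that equality holds throughout. The first equality gives $w-L\eta=q_{\sigma'}(-\eta)\in\ns_{\sigma'}$. The second gives $\dot\sigma_s=w$ for a.e. $s$. Thus $L\eta-w\in\ns_{\sigma_s}$ and, letting $s\to t$, $L\eta-w\in\ns_{\sigma'}$. By \eqref{eq:pointed}, $L\eta=w$. This is impossible because $w_D$ is bounded, and \eqref{eq:rev} follows.

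\step{2}{Conclusion}
Assume that $\dim\xs<\infty$. By (D1) there is a compact $A\subset\rs$ with $\dim\pi(A)=\dim\xs$. Lemma \ref{lem:rec} yields $t>0$ and $\sigma^\pm\in A$ with $\pi(S_{t\eta}\sigma^+)=\pi(S_{-t\eta}\sigma^-)$. Apply \eqref{eq:rev} to $\sigma^+$ and $\eta$, then to $\sigma^-$ and $-\eta$. In view of \eqref{eq:obs}, the two inequalities contradict each other.
\end{proof}

\begin{remark}
The hypothesis involves linear elasticity only, and corners and edges are its usual source. For an explicit example with $N=3$, take two isotropic phases with the same shear modulus $\mu$ and different bulk moduli, and let $\eta$ be the identity. The elastic corrector is then a gradient $\nabla\phi$, where $\Delta\phi$ takes different constant values in the two phases, and $(L\eta)_D=2\mu(D^2\phi)_D$. This field diverges logarithmically at the edges of a cubic inclusion.\hfill\P
\end{remark}

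\subsection{States without a vertex}

\begin{definition}[\bf Smooth states]
A state $\sigma\in\rs$ is smooth if there is a hyperplane $\Pi\subset\V$ such that $\pscal q{L\eta}=0$ for all $q\in\ns_\sigma$ and all $\eta\in\Pi$.
\end{definition}

At a smooth state all the macroscopic plastic rates $L^*q$ are collinear. The next theorem says that, if $\xs$ is finite dimensional, any linear test that detects plastic flow already detects it at a smooth state.

\begin{theorem}[\bf Plastic flow at smooth states]\label{thm:smooth}
Assume that $\dim\xs<\infty$ and let $\tau\in\sst$. If $\pscal{q_\sigma(\eta)}\tau>0$ for some $\sigma\in\rs$ and some $\eta\in\V$, then the same is true for some smooth state $\sigma$ and some $\eta\in\V$.
\end{theorem}
\begin{proof}
Set $U_\sigma:=\{\eta:\pscal{q_\sigma(\eta)}\tau>0\}$ and $\rs':=\{\sigma\in\rs:U_\sigma\ne\emptyset\}$.

\step{1}{A state without partial unloading}
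We claim that some $\sigma\in\rs'$ satisfies
\begin{equation}\label{eq:nounl}
\pscal{r_\sigma(\eta)}{q_\sigma(\zeta)}=0\qquad\text{for all }\eta\in U_\sigma,\ \zeta\in\V .
\end{equation}
Suppose that none does. Consider the following countable family of parameters: rational $\eta,\zeta\in\V$, positive rationals $\lambda,\theta,\delta$ and $a<b$, and an element $\sigma_*$ of a countable dense subset of $\ks$. For each choice, let $\fs$ be the set of all $\sigma\in\ks$ such that, with $\sigma_t:=S_{t\eta}\sigma$,
\begin{itemize}
\item[(i)] $\|q_\sigma(\zeta)\|\ge b$;
\item[(ii)] $\|L\zeta-\lambda(\sigma_*-\sigma_t)-\theta(\sigma-\sigma_t)/t\|\le a$ for $0<t\le\delta$;
\item[(iii)] $\pscal{(t-s)L\eta-(\sigma_t-\sigma_s)}\tau\ge\delta(t-s)$ for $0\le s\le t\le2\delta$.
\end{itemize}
By \eqref{eq:moreau}, $\sigma\mapsto\|q_\sigma(\zeta)\|$ is an infimum of continuous functions. Hence $\fs$ is closed.

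These sets cover $\rs'$. Indeed, let $\sigma\in\rs'$. The product in \eqref{eq:nounl} is never positive, so by continuity it is negative for some rational $\eta\in U_\sigma$ and some rational $\zeta$. For $\theta$ small we can then find $a$ and $b$ with
$$
\|q_\sigma(\zeta)+\theta r_\sigma(\eta)\|<a<b<\|q_\sigma(\zeta)\|.
$$
Choose $\lambda(\sigma_*-\sigma)$ close to $r_\sigma(\zeta)$. As $t\to0$, the vector in (ii) converges to a vector close to $q_\sigma(\zeta)+\theta r_\sigma(\eta)$. So (ii) holds for $\delta$ small. So does (iii), by the right continuity of $t\mapsto q_{\sigma_t}(\eta)$.

Conversely, let $\sigma\in\fs\cap\rs$. Differentiating (iii) from the right gives $\sigma_t\in\rs'$ for $0\le t\le\delta$. Since $\lambda(\sigma_*-\sigma_t)+\theta(\sigma-\sigma_t)/t\in\ts_{\sigma_t}$, condition (ii) gives
\begin{equation}\label{eq:jump}
\|q_{\sigma_t}(\zeta)\|\le a\qquad\text{for }0<t\le\delta .
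\end{equation}

We have shown that $\rs'$ is a countable union of compact sets, each contained in some $\fs$. By (D1), one of them, say $A$, satisfies $\dim\pi(A)=\dim\pi(\rs')$. By (i), \eqref{eq:jump} and \eqref{eq:obs}, the sets $\pi(A)$ and $\pi(S_{t\eta}A)$ are disjoint for all $t\in(0,\delta]$. This contradicts Lemma \ref{lem:rec}.

\step{2}{Such a state is smooth}
Let $\sigma\in\rs'$ satisfy \eqref{eq:nounl}, and let $Q$ be the orthogonal projection onto the closed span of $\{q_\sigma(\zeta):\zeta\in\V\}$. By \eqref{eq:nounl},
\begin{equation}\label{eq:lin}
q_\sigma(\eta)=QL\eta
\end{equation}
on $U_\sigma$, hence on its closure. Thus the nonempty open set $U_\sigma$ is contained in the open half-space $\{\eta:\pscal{QL\eta}\tau>0\}$ and is relatively closed in it. The two sets therefore coincide. If $\eta$ belongs to the boundary hyperplane $\Pi$, then \eqref{eq:lin} holds for $\pm\eta$, and \eqref{eq:pointed} gives $q_\sigma(\pm\eta)=0$. So $\pm L\eta\in\ts_\sigma$, which means that $L\eta$ is orthogonal to $\ns_\sigma$.
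\end{proof}

\section{Two-phase composites in anti-plane shear}\label{sec:plane}
We now take the scalar case with $N=2$. The torus is divided into two nonempty open phases $\ys_1,\ys_2$ by a Lipschitz interface $\Sigma$. Thus $\Sigma$ is a finite union of disjoint Lipschitz Jordan curves, each having the two phases on opposite sides. We assume that
\begin{equation}\label{eq:iso}
\C(y)=\mu(y)\,\mathbb I,\qquad K(y)=\overline B(0,k(y)),\qquad (\mu,k)=(\mu_i,k_i)\text{ on }\ys_i,\qquad \mu_1\ne\mu_2 .
\end{equation}
The yield stresses $k_1,k_2>0$ are arbitrary.

\begin{theorem}[\bf The dichotomy]\label{thm:main}
Under \eqref{eq:iso}, the following are equivalent:
\begin{itemize}
\item[(a)] the homogenized law has finitely many internal variables;
\item[(b)] $\dim\xs<\infty$;
\item[(c)] the composite is a laminate, that is, $\Sigma$ consists of parallel straight lines.
\end{itemize}
\end{theorem}

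Lemma \ref{lem:dim} gives (a)$\Rightarrow$(b). Remark \ref{rem:inv} gives (c)$\Rightarrow$(a), with $n=3$. The implication (b)$\Rightarrow$(c) requires five lemmata: three on plastic flow and two on the elastic fields.

We write $L\eta=\mu\nabla v_\eta$, where $v_\eta-\eta\cdot y$ is periodic. In each phase $v_\eta$ is harmonic, and
$$
F_\eta:=\pa_1v_\eta-i\pa_2v_\eta
$$
is holomorphic and periodic. It depends $\R$-linearly on $\eta$. Where $F_\eta\ne0$, the integral curves of $\nabla v_\eta$ have curvature
\begin{equation}\label{eq:curv}
\kappa_\eta=-|F_\eta|\,\Imm(F_\eta'/F_\eta^2).
\end{equation}

\subsection{Plastic flow inside a phase}
Throughout this subsection $B$ is a disc whose closure lies in one phase. We represent plastic rates by finitely additive multipliers, as is done for elasto-plastic torsion in \cite{CP}.

\begin{lemma}[\bf Plastic multiplier]\label{lem:mult}
Let $\sigma\in\ks$ and $q\in\ns_\sigma$. There is a positive linear form $m$ on $L^\infty(\ys)$ such that
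\begin{equation}\label{eq:mult}
m(k^2-|\sigma|^2)=0,\qquad \pscal q\tau=m(\sigma\cdot\tau)\quad\text{for all bounded }\tau\in\sst .
\end{equation}
Define the measure $p$ by $\int w\cdot dp:=m(\sigma\cdot w)$ for continuous $w$. Then:
\begin{itemize}
\item[(a)] $p=\mu^{-1}q\,dy+Du$ in $B$, for some $u\in BV(B)$;
\item[(b)] for $\ph\in C^\infty_c(B)$ and for all bounded, divergence free $\tau$ on $B$, $|m(\ph\,\sigma\cdot\tau)|\le C_\ph\|\tau\|_{L^2(B)}$;
\item[(c)] if $L\eta$ is orthogonal to $\ns_\sigma$, then $\nabla v_\eta\cdot p=0$ in $B$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $\ks$ is the unit ball of $\sst\cap L^\infty$ for the norm $\|\tau/k\|_\infty$, and $\pscal q\cdot$ attains its maximum over $\ks$ at $\sigma$. By Hahn--Banach, $\pscal q\cdot$ extends to a linear form $\Lambda$ on $L^\infty(\ys;\R^2)$ with $\Lambda(w)\le\Lambda(\sigma)\|w/k\|_\infty$. If $w$ is bounded and $\sigma\cdot w\le C(k^2-|\sigma|^2)$, then $|\sigma+\e w|\le k+O(\e^2)$ as $\e\to0^+$, and therefore $\Lambda(w)\le0$.

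Set $m(\ph):=\Lambda(\ph\sigma/k^2)$. The choice $w=-\ph\sigma/k^2$ with $\ph\ge0$ shows that $m$ is positive. The choices $w=(k^2-|\sigma|^2)\sigma/k^2$ and $w=\pm(\tau-(\sigma\cdot\tau)\sigma/k^2)$ give \eqref{eq:mult}. By positivity, $m(\ph(k^2-|\sigma|^2))=0$ for every bounded $\ph$.

By \eqref{eq:mult}, the measure $p-\mu^{-1}q\,dy$ is curl free in $B$. This gives (a).

For (b), write $\tau=\nabla^\perp\psi$, with $\psi$ Lipschitz and of zero mean on $B$. Since $\ph\tau=\nabla^\perp(\ph\psi)-\psi\nabla^\perp\ph$,
$$
m(\ph\,\sigma\cdot\tau)=\pscal q{\nabla^\perp(\ph\psi)}-\int_B\mu^{-1}\psi\,q\cdot\nabla^\perp\ph\,dy+\int_Bu\,\nabla\psi\cdot\nabla^\perp\ph\,dy .
$$
We conclude by Poincar\'e's inequality and the embedding $BV(B)\subset L^2(B)$.

For (c), take $\ph\ge0$. By (b) there is $q_\ph\in\sst$ with $\pscal{q_\ph}\tau=m(\ph\,\sigma\cdot\tau)$ for all $\tau\in\sst$ that are bounded on $B$. For $\tau\in\ks$ we have $\pscal{q_\ph}{\tau-\sigma}\le m(\ph(k^2-|\sigma|^2))=0$, so $q_\ph\in\ns_\sigma$. Hence $0=\pscal{q_\ph}{L\eta}=\mu\int\ph\nabla v_\eta\cdot dp$.
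\end{proof}

The next lemma is a version of the interior estimate of Bensoussan and Frehse \cite{BeFr}. We include a short proof adapted to \eqref{eq:law}.

\begin{lemma}[\bf Interior regularity]\label{lem:H1}
Every $\sigma\in\rs$ belongs to $H^1_{loc}(\ys_1\cup\ys_2;\R^2)$.
\end{lemma}
\begin{proof}
Let $\sigma(t)$ be the solution along a given history, and write $\sigma=\nabla^\perp\psi$ in $B$. Fix $0\le\ph\in C_c^\infty(B)$, a unit vector $e$ and a small $\e>0$. With $\delta_sf:=f(\cdot+se)-f$, set
$$
\tau:=\frac1\e\int_0^\e\nabla^\perp\delta_{-s}(\ph^2\delta_s\psi)\,ds,\qquad
D(y):=\frac1\e\int_0^\e\big(\ph^2(y)|\delta_s\sigma(y)|^2+\ph^2(y-se)|\delta_{-s}\sigma(y)|^2\big)ds .
$$
Then $\tau=\frac1\e\int_0^\e\delta_{-s}(\ph^2\delta_s\sigma)\,ds+\varrho$, where $\varrho$ is the average over $s$ of
$$
\delta_{-s}(\delta_s\psi\,\nabla^\perp\ph^2)=-(\delta_s\psi+\delta_{-s}\psi)\nabla^\perp\ph^2+O(s^2).
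$$
Since $|\delta_s\psi+\delta_{-s}\psi|\le\int_0^\e(|\delta_{s'}\sigma|+|\delta_{-s'}\sigma|)\,ds'$, we have $|\varrho|\le C\e\sqrt D+C\e^2$ a.e. For any vector $\sigma'$ with $|\sigma'|\le k$,
$$
2\sigma\cdot(\sigma-\sigma')\ge|\sigma-\sigma'|^2-(k^2-|\sigma|^2).
$$
Using this with $\sigma'=\sigma(y\pm se)$, we obtain the pointwise bound
$$
\sigma\cdot\tau\ge\tfrac12D-k|\varrho|-C(k^2-|\sigma|^2)\ge-C\e^2-C(k^2-|\sigma|^2).
$$
Apply the multiplier $m$ of $q:=L\dot\xi-\dot\sigma$, and note that $m(k^2)=\pscal q\sigma$ is bounded in time. We get $\pscal q\tau\ge-C\e^2$. As $\tau$ has zero mean, $\pscal{L\dot\xi}\tau=0$. Therefore
$$
\frac14\frac d{dt}\int D\,dy+\int\dot\sigma\cdot\varrho\,dy=\mu\pscal{\dot\sigma}\tau\le C\e^2 .
$$
Since $\dot\sigma$ is bounded in $L^2$, Gronwall's lemma gives $\int D\,dy\le C\e^2$. Hence, at each time, $\ph\,\delta_s\sigma/s$ is bounded in $L^2$ along some sequence $s\to0$.
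\end{proof}

It is classical that the slip lines of anti-plane plasticity are straight; see \cite{BaFr} for a rigorous analysis of the static problem. We need a form of this fact that applies to an arbitrary element of the normal cone.

\begin{lemma}[\bf Straightness]\label{lem:straight}
Let $\sigma\in\rs$ and $q\in\ns_\sigma$, and let $p$ be as in Lemma \ref{lem:mult}. If $\nabla v_\eta\cdot p=0$ in $B$ and $F_\eta$ does not vanish on $\overline B$, then $\kappa_\eta=0$ on $B\cap{\rm supp}\,p$.
\end{lemma}
\begin{proof}
Put $e:=\nabla v_\eta/|\nabla v_\eta|$ and $\nu:=e^\perp$, so that $\pa_ee=\kappa_\eta\nu$. In $B$ we have $p=\nu f$ for a signed measure $f$, and $\omega:=p/|p|=\pm\nu$. Let $\rho$ be a radial mollifier that is positive exactly on $B(0,1)$, and let $\sigma_\e:=\sigma*\rho_\e$. Fix $0\le\ph\in C_c^\infty(B)$.

\step{1}{The stress is close to $k\omega$}
We have $\int\ph\,d|p|\le k\,m(\ph)$ and $k^2m(\ph)=m(\ph|\sigma|^2)$. With Lemma \ref{lem:mult}(b), this gives
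$$
\int\ph\,(k-\sigma_\e\cdot\omega)\,d|p|\le m(\ph\,\sigma\cdot(\sigma-\sigma_\e))\le C\|\sigma-\sigma_\e\|_{L^2(B)}=o(\e).
$$
The last equality holds because $\sigma$ is $H^1$ near $\overline B$ and $\rho$ is even. So $D_\e:=k-\sigma_{2\e}\cdot\omega\ge0$ satisfies
\begin{equation}\label{eq:De}
\int_{{\rm supp}\,\ph}D_\e\,d|p|=o(\e),
\end{equation}
as we see by using a larger cut-off. Now $\rho_\e+\e|\nabla\rho_\e|\le C\rho_{2\e}$ and $|\sigma(z)-k\omega(y)|^2\le2k(k-\sigma(z)\cdot\omega(y))$. Hence, $|p|$-a.e. and for $j=1,2$,
\begin{equation}\label{eq:pt}
|\sigma_\e-k\omega|+\e|\nabla\sigma_\e|\le C\sqrt{D_\e},\qquad \e\,|\omega\cdot\pa_j\sigma_\e|\le CD_\e .
\end{equation}

\step{2}{The tangential component}
Set $h:=\sigma\cdot e$ and $h_\e:=\sigma_\e\cdot e$. Then $h_\e\to h$ in $H^1(B)$, and $|h_\e|\le C\sqrt{D_\e}$ holds $|p|$-a.e. The form $J(w):=\pscal q{\nabla^\perp w}$ is continuous on $H^1_0(B)$, and $J(w)=\int\pa_ew\,df$ for $w\in C_c^\infty(B)$.

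Let $\beta:\R\to\R$ be smooth, vanish near $0$, and satisfy $|\beta'|\le1$. Then $|\beta(s)|+|\beta'(s)|\le C|s|$. By \eqref{eq:De} and \eqref{eq:pt},
$$
|J(\ph\beta(h_\e))|\le C\int_{{\rm supp}\,\ph}|h_\e|(1+|\nabla h_\e|)\,d|p|\le C\int_{{\rm supp}\,\ph}\big(\sqrt{D_\e}+D_\e/\e\big)\,d|p|\to0 .
$$
So $J(\ph\beta(h))=0$. Now let $\beta'\to1$ pointwise away from $0$. Since $\nabla h=0$ a.e. on $\{h=0\}$, we have $\beta(h)\to h$ in $H^1(B)$. Hence $J(\ph h)=0$.

\step{3}{Equilibrium}
In the frame $(e,\nu)$, the equation $\dv\sigma_\e=0$ reads
$$
\kappa_\eta\,\sigma_\e\cdot\nu=\nu\cdot\pa_\nu\sigma_\e+\pa_eh_\e .
$$
Integrate it against $\ph f$ and use \eqref{eq:De} and \eqref{eq:pt}. The left-hand side tends to $k\int\ph\kappa_\eta\,d|p|$. The first term on the right tends to $0$. The second equals $J(\ph h_\e)-\int h_\e\pa_e\ph\,df$, which tends to $J(\ph h)=0$. As $\ph$ is arbitrary, the lemma follows.
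\end{proof}

\subsection{The elastic fields}
Let $G$ be a connected component of a phase, and suppose that it contains a loop $\Gamma$ of class $\lambda\in\Z^2\setminus\{0\}$. With $T:=\C^{hom}\eta$, we have
\begin{equation}\label{eq:per}
\int_\Gamma F_\eta\,dz=\eta\cdot\lambda+\frac i\mu\,(T_1\lambda_2-T_2\lambda_1)\ne0\qquad\text{for }\eta\ne0 .
\end{equation}
Indeed, the imaginary part is $\mu^{-1}$ times the flux of $L\eta$ across $\Gamma$. If both parts vanished, we would have $\eta\perp\lambda$ and $T\parallel\lambda$, hence $\C^{hom}\eta\cdot\eta=0$.

We call a component $G$ \emph{good} if it contains such a loop and if $F_\eta$ is nonconstant in $G$ for every $\eta\ne0$. Not every component is good, even for a curved interface: there are periodic inclusions in which all elastic fields are uniform \cite{GK}.

\begin{lemma}[\bf Existence of a good component]\label{lem:good}
If the composite is not a laminate, it has a good component.
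\end{lemma}
\begin{proof}
\step{1}{Some curve of $\Sigma$ is contractible}
Among the topological discs bounded by curves of $\Sigma$, take a maximal one, $D$. Let $G$ be the component that borders $D$ from outside. Then $G$ is a torus or a noncontractible annulus, with finitely many disjoint closed discs removed. So it contains a noncontractible loop.

Suppose that $\nabla v_\eta=a$ is constant in $G$ for some $\eta\ne0$. By \eqref{eq:per}, $a\ne0$. Let $\mu_G$ be the modulus of $G$. On $D$, the function $w:=v_\eta-a\cdot y$ has constant trace, and the divergence free field $j:=\mu\nabla v_\eta-\mu_Ga$ has zero normal trace. Thus $\nabla w$, $j$ and $j\cdot\nabla w$ all have zero integral over $D$. Expanding these relations gives
$$
\int_D\mu|\nabla w|^2dy=|a|^2\int_D(\mu-\mu_G)\,dy,\qquad \int_D\frac{|j|^2}\mu\,dy=\mu_G|a|^2\int_D\Big(\frac{\mu_G}\mu-1\Big)dy .
$$
In $D$, the function $\mu-\mu_G$ has one sign and is not identically zero. So one of the two right-hand sides is negative, which is absurd. Hence $G$ is good.

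\step{2}{No curve of $\Sigma$ is contractible}
The curves then have a common class $\pm\lambda$, and the components are strips $G_1,\dots,G_l$ in cyclic order. Assume that none is good, so that each $G_j$ has a vector $\eta^j\ne0$ with $v_{\eta^j}$ affine in $G_j$. We prove that all curves are straight.

Rotate the axes so that $\lambda$ is horizontal. For any $\eta$, write $L\eta=\nabla^\perp\psi$ and $T=\C^{hom}\eta$, and set
$$
w_\eta:=v_\eta-\eta_1y_1-T_2y_2/\mu,\qquad \chi_\eta:=\psi+\mu\eta_1y_2-T_2y_1 .
$$
In each strip these functions are $\lambda$-periodic and satisfy $\nabla^\perp\chi_\eta=\mu\nabla w_\eta$. Other lattice translations change them by constants. In particular, both are constant in any strip where $v_\eta$ is affine. Across a curve of $\Sigma$ they jump by
\begin{equation}\label{eq:jumps}
[w_\eta]=-T_2[\mu^{-1}]\,y_2,\qquad[\chi_\eta]=\eta_1[\mu]\,y_2 ,
\end{equation}
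and $(\eta_1,T_2)\ne0$ for $\eta\ne0$ by \eqref{eq:per}. Therefore a curve is straight whenever, for some $\eta\ne0$, both functions are constant on both of its sides.

By Stokes' formula, $\int_{G_j}\mu|\nabla w_\eta|^2=\int_{G_j}\det\nabla(\chi_\eta,w_\eta)$ is the difference of the integrals $\int\chi_\eta\,dw_\eta$ over the two boundary curves of $G_j$. On a closed Lipschitz curve this integral is an antisymmetric bilinear form of the $H^{1/2}$ traces, and it is unchanged when constants are added. Consider the curve between $G_j$ and $G_{j+1}$.
\begin{itemize}
\item If it is straight, the jumps \eqref{eq:jumps} are constant, so the contributions of its two sides cancel.
\item If it is not, then $\eta^j$ and $\eta^{j+1}$ are linearly independent. By \eqref{eq:jumps} and linearity in $\eta$, the traces of $w_\eta$ and $\chi_\eta$ on either side have the form $c\,y_2+c'$. By antisymmetry both contributions vanish.
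\end{itemize}
Summing over $j$, we find that $w_\eta$ and $\chi_\eta$ are constant in every strip. So every curve is straight.
\end{proof}

Let $\Xi\subset G$ be the union of all open segments in $G$ on which the normal derivative of $v_\eta$ vanishes for some $\eta\ne0$. The vector $\eta$ may depend on the segment. Around a single circular inclusion in the whole plane, such segments would fill the matrix. Periodicity rules this out.

\begin{lemma}[\bf Lines of symmetry]\label{lem:lines}
Let $G$ be a good component. For $\eta\ne0$, the curvature $\kappa_\eta$ does not vanish identically on any open subset of $G$. Moreover, $\Xi$ is locally a finite union of segments. In particular it is closed in $G$ and has zero area.
\end{lemma}
\begin{proof}
We work in a connected lift $\tilde G\subset\R^2$ of $G$. Both $\tilde G$ and $F_\eta$ are invariant under translation by $\lambda$. If $\kappa_\eta=0$ on an open set, then $F_\eta'/F_\eta^2$ is constant by \eqref{eq:curv}. So $1/F_\eta$ is affine and periodic, hence constant, which is excluded.

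\step{1}{A moving line}
Suppose that $\overline B(0,2r)\subset\tilde G$ and that infinitely many lines carrying segments of $\Xi$ meet $B(0,r)$ along these segments. Write $F_\alpha$ for $F_{(\cos\alpha,\sin\alpha)}$. By analyticity, each such line gives a zero, with $|c|\le r$, of the real analytic function
$$
(\theta,c,\alpha)\mapsto\int_{-r}^r\Big(\Imm\big[e^{i\theta}F_\alpha((x+ic)e^{i\theta})\big]\Big)^2dx .
$$
A real analytic set is a locally finite union of connected analytic manifolds. So the zero set contains an analytic curve $s\mapsto(\theta,c,\alpha)$ with $(\theta',c')\ne0$. The corresponding lines sweep out an open set. If $\alpha$ were constant, $\kappa_\eta$ would vanish there for the corresponding $\eta$. We may therefore assume, on a smaller interval, that $\alpha=s$.

Parametrize the lines by $Z(x,s):=(x+x_0(s)+ic(s))e^{i\theta(s)}$, where $x_0'=c\,\theta'$. Then
$$
Z_s=igZ_x,\qquad g:=c'+\theta'(x+x_0),
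$$
and $g(\cdot,s)$ is a nonzero real polynomial of degree at most one. The function $a(x,s):=F_s(Z)Z_x$ is holomorphic in $x$, and it is real for real $x$.

\step{2}{An ordinary differential equation}
For any family $\Phi_s$ of holomorphic functions, the operator $\pa_s-i\pa_x(g\,\cdot)$ maps $\Phi_s(Z)Z_x$ to $(\pa_s\Phi_s)(Z)Z_x$. Apply it twice to $a$ and use $\pa_s^2F_s=-F_s$. For real $x$, the imaginary and real parts of the result are
$$
\pa_x(2g\,a_s+g_s\,a)=0,\qquad \pa_x(g\,\pa_x(ga))=a+a_{ss}.
$$
The first equation gives $a_s=(b(s)-g_sa)/(2g)$ with $b$ real. Differentiating in $s$ and inserting in the second, we get
\begin{equation}\label{eq:ode}
g^2a_{xx}+3\theta'g\,a_x=R_1\,a+R_2 .
\end{equation}
Here $R_1$ and $R_2$ are real rational functions of $x$. They are bounded as $x\to\infty$ when $\theta'(s)\ne0$, and they do not depend on $x$ when $\theta'\equiv0$. By analytic continuation, \eqref{eq:ode} holds for all complex $x$ with $Z(x,s)\in\tilde G$. On that set $a$ has the period $\ell:=\lambda e^{-i\theta}$.

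\step{3}{Periodicity}
Suppose that $\theta'(s)\ne0$ for some $s$. Evaluate \eqref{eq:ode} at $x+j\ell$, divide by $g^2$ and let $j\to\infty$. We get $a_{xx}=0$. Being periodic, $a(\cdot,s)$ is constant, and so is $F_s$. This is excluded.

So $\theta$ is constant, and \eqref{eq:ode} reads $a_{xx}=r_1(s)a+r_2(s)$ with $r_1,r_2$ real. We have $r_1\ne0$, for otherwise $a(\cdot,s)$ would be a periodic polynomial, hence constant. Integrating over a period gives
$$
\int_\Gamma F_s\,dz=-\frac{r_2(s)}{r_1(s)}\,\ell .
$$
As $s$ ranges over an interval and $\ell$ is fixed, the linear map $\eta\mapsto\int_\Gamma F_\eta\,dz$ takes its values in the real line $\R\ell$. This contradicts \eqref{eq:per}.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\dim\xs<\infty$ and that the composite is not a laminate. Let $G$ be a good component, given by Lemma \ref{lem:good}.

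\step{1}{At a smooth state, plastic flow in $G$ is confined to $\Xi$}
Let $\sigma$ be a smooth state, and pick $\eta\ne0$ with $L\eta$ orthogonal to $\ns_\sigma$. Let $q\in\ns_\sigma$, with associated measure $p$. By Lemma \ref{lem:mult}(c), $\nabla v_\eta\cdot p=0$ in $G$. By Lemma \ref{lem:straight}, the restriction of $p$ to $G$ is carried by the zero set of $\Imm(F_\eta'\overline F_\eta^{\,2})$. This real analytic function is not identically zero, by Lemma \ref{lem:lines}. So its zero set is a locally finite union of points and analytic arcs.

By Lemma \ref{lem:mult}(a), $p$ does not charge points, and on each arc it is a normal vector density times the length measure. If $p$ charges an arc, $\nabla v_\eta$ is therefore tangent to that arc on a set of positive length, hence everywhere by analyticity. The arc is then an integral curve of $\nabla v_\eta$ with zero curvature, so it lies in $\Xi$. Thus $p=0$ in $G\setminus\Xi$.

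\step{2}{Every reachable stress is harmonic in $G$}
Let $\ph\in C_c^\infty(G\setminus\Xi)$ and $\tau:=\nabla^\perp\ph$. By Step 1, $\pscal q\tau=0$ for every normal $q$ at a smooth state. Theorem \ref{thm:smooth}, applied to $\pm\tau$, gives $\pscal{q_\sigma(\zeta)}\tau=0$ for all $\sigma\in\rs$ and all $\zeta$. We also have $\pscal{L\zeta}\tau=0$. So $\pscal\sigma\tau$ is constant along every history, and it is initially zero.

Hence every $\sigma\in\rs$ is curl free in $G\setminus\Xi$. By Lemma \ref{lem:H1}, and since $\Xi$ has zero area, it is curl free in $G$. Being also divergence free, it is harmonic in $G$.

\step{3}{Conclusion}
Mollify the tangent measure of a smooth loop of class $\lambda$ in $G$. This gives a smooth $\tau\in\sst$, compactly supported in $G$, with mean $\lambda$. Along $\sigma_t:=S_{t\lambda}0$, the quantity $\pscal{\sigma_t}\tau$ stays bounded, and its right derivative is $|\lambda|^2-\pscal{q_{\sigma_t}(\lambda)}\tau$. So $\pscal{q_{\sigma_t}(\lambda)}\tau>0$ for some $t$. By Theorem \ref{thm:smooth}, there are a smooth state $\sigma$ and $q\in\ns_\sigma$ with
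$$
m(\sigma\cdot\tau)=\pscal q\tau>0 .
$$
If we had $|\sigma|<k$ in $G$, then $|\sigma\cdot\tau|\le C(k^2-|\sigma|^2)$ on $\ys$, and \eqref{eq:mult} would give $m(\sigma\cdot\tau)=0$. So $|\sigma|$ reaches the value $k$ inside $G$. By Step 2 and the maximum principle, $\sigma$ equals in $G$ a constant vector $\sigma_0$ with $|\sigma_0|=k$.

For every $0\le\ph\in C_c^\infty(G)$, the linear form $\tau'\mapsto\int\ph\,\sigma_0\cdot\tau'\,dy$ then defines an element of $\ns_\sigma$. Since $\sigma$ is smooth, there is $\eta\ne0$ such that $\sigma_0\cdot\nabla v_\eta=0$ throughout $G$. The holomorphic function $F_\eta$ thus takes its values in a line, so it is constant in $G$. This contradicts the choice of $G$.
\end{proof}

\begin{corollary}[\bf Unidirectional composites]\label{cor:fib}
Consider the vectorial case with $N=3$ and the phases $\ys_i\times(\R/\Z)$, where $\ys_1,\ys_2$ are as above. Let the phases be isotropic, with shear moduli $\mu_1\ne\mu_2$, arbitrary bulk moduli, and von Mises yield conditions $|\sigma_D|\le\sqrt2\,k_i$. The homogenized law has finitely many internal variables if and only if the composite is a laminate.
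\end{corollary}
\begin{proof}
Laminates are covered by Remark \ref{rem:inv}. For the converse, let $\sst_0$ consist of the fields $s\otimes e_3+e_3\otimes s$, where $s=s(y_1,y_2)\in\R^2$ is divergence free. By isotropy, the orthogonal projection onto $\sst_0$ averages in $y_3$ and keeps only the entries $13$ and $23$. It preserves $\ks$. For strains $\eta=\frac12(a\otimes e_3+e_3\otimes a)$ with $a\in\R^2$, we have $L\eta\in\sst_0$.

By Remark \ref{rem:inv}, along histories made of such strains the field $s$ solves the anti-plane problem with the data \eqref{eq:iso}. Restricting Definition \ref{def:fin} to these histories, we conclude by Theorem \ref{thm:main}.
\end{proof}

\section{What survives in the Hencky setting?}\label{sec:hencky}
In dual form (compare \cite[Subsection 4.3]{FG26}), the homogenized Hencky energy is
$$
W^{hom}(\xi)=\max_{\sigma\in\ks}\Big\{\pscal{L\xi}\sigma-\frac12\|\sigma\|^2\Big\}.
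$$
As in \cite{FG26}, an energy is called \emph{elasto-plastic} if it is the inf-convolution of a positive definite quadratic form and the support function of a closed convex set.

\begin{proposition}\label{prop:hencky}
\begin{itemize}
\item[(a)] In the general setting of Section \ref{sec:law}, there is a convex, positively one-homogeneous function $H^{hom}:\V\times\R\to[0,+\infty]$ such that
$$
W^{hom}(\xi)=\min_{(p,h)\in\V\times\R}\Big\{\frac12\C^{hom}(\xi-p)\cdot(\xi-p)+\frac12h^2+H^{hom}(p,h)\Big\}.
$$
\item[(b)] In the setting of Section \ref{sec:plane}, $W^{hom}$ is never elasto-plastic.
\end{itemize}
\end{proposition}
\begin{proof}
Let $P:=L(\C^{hom})^{-1}L^*$ be the orthogonal projection onto $L\V$, and set
$$
d(T):=\min\{\|\sigma-P\sigma\|:\sigma\in\ks,\ L^*\sigma=T\}\in[0,+\infty].
$$
The function $d$ is convex and lower semicontinuous. By Pythagoras' theorem,
$$
(W^{hom})^*(T)=\tfrac12(\C^{hom})^{-1}T\cdot T+\tfrac12d(T)^2 .
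$$
Thus $W^{hom}(\xi)$ is the maximum of $\xi\cdot T-\frac12(\C^{hom})^{-1}T\cdot T-\frac12\varrho^2$ over all $(T,\varrho)$ in the epigraph of $d$. The conjugate of a sum is an inf-convolution, and (a) follows with $H^{hom}$ the support function of that epigraph.

For (b), suppose that $W^{hom}$ is elasto-plastic. Then $d^2$ coincides with a quadratic form on its domain $L^*\ks$, which is a neighborhood of $0$. Mollifying $L(\C^{hom})^{-1}T$ shows that $d(tT)=o(t)$ as $t\to0^+$. So $d=0$ on $L^*\ks$, which means that $P\ks\subset\ks$. By Remark \ref{rem:inv} and Theorem \ref{thm:main}, the composite is a laminate. Choose the axes so that its layers are horizontal.

For $|\phi|<\min(k_1,k_2)$, let $\sigma\in\ks$ equal $(\sqrt{k_i^2-\phi^2},\phi)$ in $\ys_i$. It is the only element of $\ks$ that is constant in each phase and has this mean value. So $\sigma=P\sigma\in L\V$. Continuity of the tangential strain then gives $(k_1^2-\phi^2)/\mu_1^2=(k_2^2-\phi^2)/\mu_2^2$ for all such $\phi$. Hence $\mu_1=\mu_2$, a contradiction.
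\end{proof}

\begin{remark}
Item (b) includes, for $N=2$, the phases with proportional moduli and yield stresses considered in \cite[Paragraph 4.3.2]{FG26}. Item (a) shows that the Hencky energy of any composite is that of a material with a single hardening variable. The obstruction in Theorems \ref{thm:sing} and \ref{thm:main} therefore cannot be detected by counting the variables of a static model.\hfill\P
\end{remark}

\section*{Appendix: small deformations in a finite dimensional space}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}

We use three classical facts about separable metric spaces; see \cite[Chapters III, VII and VIII]{HW}.
\begin{itemize}
\item[(D1)] Dimension is monotone under inclusion. A countable union of closed subsets of dimension at most $d$ has dimension at most $d$.
\item[(D2)] The covering dimension does not exceed the Hausdorff dimension.
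\item[(D3)] (Alexandrov) Let $W$ be compact with $\dim W=d<\infty$. The integral \v Cech cohomology groups $\check H^j(W,C)$ vanish for all $j>d$ and all closed $C\subset W$. Moreover $\check H^d(W,C)\ne0$ for some closed $C$.
\end{itemize}
We also use the continuity and strong excision properties of \v Cech cohomology on compact pairs \cite[Chapter X]{ES}. The following statement is in the spirit of the classical results on stable points and essential maps.

\begin{proposition}\label{prop:top}
Let $Y$ be a separable metric space, and let $A\subset Y$ be a nonempty compact set with $\dim A=\dim Y=d<\infty$. Let $I\ni0$ be a compact interval, and let $H:A\times I\to Y$ be continuous, with $H_0$ the inclusion. Then $H_s(A)\cap H_t(A)\ne\emptyset$ for all $s,t\in I$ close enough to $0$.
\end{proposition}
\begin{proof}
The compact set $W:=H(A\times I)$ has dimension $d$. For closed sets $V\subset C\subset W$, the exact sequence of the triple and (D3) show that
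\begin{equation}\label{eq:onto}
\check H^d(W,V)\to\check H^d(C,V)\quad\text{is onto.}
\end{equation}
Choose a closed $B\subset A$ and a nonzero class $c_0\in\check H^d(A,B)$. By continuity, $B$ has a closed neighborhood $V$ in $W$ such that $c_0$ comes from $\check H^d(A,A\cap V)\cong\check H^d(A\cup V,V)$. By \eqref{eq:onto}, $c_0=H_0^*c$ for some $c\in\check H^d(W,V)$.

For $t$ near $0$ we have $H_t(B)\subset V$. The corresponding maps $H_t:(A,B)\to(W,V)$ are all homotopic. Suppose that $A_s:=H_s(A)$ and $A_t:=H_t(A)$ are disjoint for two such parameters. By excision,
$$
\check H^d(A_s\cup A_t\cup V,V)\cong\check H^d(A_s,A_s\cap V)\oplus\check H^d(A_t,A_t\cap V).
$$
By \eqref{eq:onto} there is then $c'\in\check H^d(W,V)$ that agrees with $c$ on $A_s$ and vanishes on $A_t$. We obtain
$$
c_0=H_s^*c=H_s^*c'=H_t^*c'=0,
$$
a contradiction.
\end{proof}

\end{document}
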